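\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{A short proof of the Gould--Larsen--Postle bound\\ for sparse $k$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka and Yancey determined the asymptotic minimum density of $k$-critical graphs. Gould, Larsen and Postle proved that for $k\geq33$ this bound improves by a linear term, unless the graph has many disjoint copies of $K_{k-2}$. We give a shorter proof of their theorem. It replaces the analysis of clusters by an argument that identifies two neighbors of a vertex of degree $k-1$, and it ends with a single discharging rule. The proof works for all $k\geq15$ and allows a larger linear term. In particular, Postle's conjecture on $K_{k-2}$-free $k$-critical graphs holds for $k\geq15$.
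\end{abstract}

\section{Introduction}

A graph is \emph{$k$-critical} if it has no proper $(k-1)$-coloring while each of its proper subgraphs has one. How few edges such a graph can have is a question going back to Dirac, Gallai and Ore. The asymptotic answer is the following.

\begin{thm}[Kostochka and Yancey \cite{KY}]\label{thm:KY}
For $k\geq4$, every $k$-critical graph $G$ satisfies
\[(k-2)(k+1)|V(G)|-2(k-1)|E(G)|\leq k(k-3).\]
\end{thm}

\begin{defn}
Let $H_1$ and $H_2$ be disjoint graphs, $uv\in E(H_1)$ and $w\in V(H_2)$. Delete $uv$ and $w$, and join each former neighbor of $w$ to exactly one of $u$ and $v$, using both. The result is an \emph{Ore composition} of $H_1$ and $H_2$. The \emph{$k$-Ore graphs} are the graphs built from copies of $K_k$ by repeated Ore compositions.
\end{defn}

The $k$-Ore graphs attain equality in Theorem \ref{thm:KY}. Kostochka and Yancey \cite{KYBrooks} showed that, for $k\geq6$, the bound drops by $2(k-1)$ for all other $k$-critical graphs. Since $k$-Ore graphs are rich in large cliques, one may hope to gain more by excluding these.

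\begin{conj}[Postle \cite{Postle}]\label{conj}
For each $k\geq4$ there is an $\varepsilon_k>0$ such that all $K_{k-2}$-free $k$-critical graphs $G$ satisfy
\[|E(G)|\geq\left(\frac k2-\frac1{k-1}+\varepsilon_k\right)|V(G)|-\frac{k(k-3)}{2(k-1)}.\]
\end{conj}

Postle \cite{Postle} settled $k=5$, and Gao and Postle \cite{GP} settled $k=6$. Gould, Larsen and Postle \cite{GLP} settled $k\geq33$ through a bound that applies to all critical graphs.

\begin{defn}
Let $T(G)$ be the maximum of $2r+s$ over all families of $r$ copies of $K_{k-1}$ and $s$ copies of $K_{k-2}$ in $G$ that are pairwise vertex-disjoint. For $\varepsilon\geq0$ put $\delta=(k-1)\varepsilon$ and
\[\rho(G):=((k-2)(k+1)+\varepsilon)|V(G)|-2(k-1)|E(G)|-\delta T(G).\]
\end{defn}

\begin{thm}[Gould, Larsen and Postle \cite{GLP}, Theorem 1.7]\label{thm:GLP}
Let $k\geq33$ and $\varepsilon=\frac4{k^3-2k^2+3k}$. Every $k$-critical graph $G$ that is not $k$-Ore has $\rho(G)\leq k(k-3)-2(k-1)$.
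\end{thm}

We give a short proof of the following statement. It contains Theorem \ref{thm:GLP}, because $k^3-2k^2+3k\geq2k^2$.

\begin{thm}\label{thm:main}
Let $k\geq15$ and $0\leq\varepsilon\leq2/k^2$. Every $k$-critical graph $G$ that is not $k$-Ore has
\[\rho(G)\leq k(k-3)-2(k-1)-(k-2)\varepsilon.\]
\end{thm}

Every $k$-Ore graph contains $K_{k-2}$ (Lemma \ref{lem:OrePot}), so the choice $\varepsilon=2/k^2$ gives the next corollary.

\begin{coro}
Conjecture \ref{conj} holds for $k\geq15$, with $\varepsilon_k=\frac1{k^2(k-1)}$.
\end{coro}

We use two outside results, both stated in Section \ref{sec:prelim} and both also used in \cite{GLP}. We assume neither Theorem \ref{thm:KY} nor the result of \cite{KYBrooks}. Indeed, the case $\varepsilon=0$ reproves them for $k\geq15$.

The proofs in \cite{KY,KYBrooks,GLP} study \emph{clusters}, that is, sets of vertices of degree $k-1$ with a common closed neighborhood. In \cite{GLP} this requires a three-level induction order, three types of vertices of degree $k-1$, a case analysis by cluster size, and discharging in two stages. None of this is needed here. We induct on the number of vertices, and first prove a lower bound on the potential of subsets that is one edge stronger than that of \cite[Lemma 5.7]{GLP}, for subsets missing at least two vertices. The extra edge lets us identify two neighbors of a vertex of degree $k-1$. The identification may produce a $k$-Ore graph. The main new observation (Lemma \ref{lem:identify}) is that these $k$-Ore graphs need not be compared with one another: it is enough that they all miss one fixed vertex. It follows that the vertices that discharging does not pay for form an independent set, and one known inequality finishes the proof.

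The framework is not new. Potentials and critical extensions come from \cite{KY}, and the use of $T$ and of emeralds from \cite{Postle,GLP}. Sections \ref{sec:Ore}--\ref{sec:add} and Lemma \ref{lem:structure} are streamlined forms of arguments in \cite{GLP}, and Lemma \ref{lem:no1} also has counterparts in \cite{KYBrooks,Postle}. Kostochka and Yancey used the identification of two neighbors in their short proof for $k=4$ \cite{KY4}. The last step of Lemma \ref{lem:identify} is one application of the cloning operation of \cite{KY,GLP}.

\subsection{Outline of Paper and Notation}

Section \ref{sec:prelim} rescales the potential, and Section \ref{sec:Ore} collects three facts about $k$-Ore graphs. Sections \ref{sec:ext} and \ref{sec:add} bound the potential of subsets of a minimal counterexample. Section \ref{sec:id} contains the identification argument, and Section \ref{sec:dis} completes the proof. Numbered results of \cite{GLP} refer to its arXiv version.

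Throughout, $k$ and $\varepsilon$ are as in Theorem \ref{thm:main}. The words \emph{coloring}, \emph{critical} and \emph{Ore} mean proper $(k-1)$-coloring, $k$-critical and $k$-Ore. We write $|F|$ and $e(F)$ for the numbers of vertices and edges of $F$, and $F/uv$ for the simple graph obtained by identifying nonadjacent vertices $u$ and $v$. A set is \emph{rainbow} in a coloring if its vertices have distinct colors. In a critical graph, a vertex is \emph{low} if it has degree $k-1$ and \emph{high} otherwise. If $x$ is low in $G$, then $N(x)$ is rainbow in every coloring of $G-x$.

\section{Preliminaries}\label{sec:prelim}

It is convenient to measure potential in units of one edge. Put
\[\eta:=\frac\varepsilon2,\qquad a:=\frac k2-\frac{1-\eta}{k-1},\qquad h:=\frac{k-4}2.\]
Since $0\leq\eta\leq1/k^2$, we have
\begin{equation}\label{eq:a}
a-\eta\geq\frac k2-\frac1{k-2},\qquad a\leq\frac k2-\frac1k,\qquad a+\eta\leq\frac k2.
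\end{equation}
For a graph $F$ and a vertex $z$ of $F$, define
\begin{align*}
p(F)&:=a(|F|-1)-e(F)-\eta\,(T(F)-1),\\
p_z(F)&:=a(|F|-1)-e(F)-\eta\,(T(F-z)-1).
\end{align*}
Then $\rho(F)=2(k-1)(p(F)+a-\eta)$, and the conclusion of Theorem \ref{thm:main} reads $p(G)\leq-2$.

The parameter $T$ is monotone, and it is superadditive over vertex-disjoint subgraphs. Deleting a vertex or an edge lowers it by at most $1$. In particular $p(F)\leq p_z(F)\leq p(F)+\eta$.

\begin{lemma}[Dirac \cite{Dirac}; see \cite{BM}, Theorem 8.3]\label{lem:Dirac}
If $\{u,v\}$ is a cutset of a critical graph $G$, then $uv\notin E(G)$ and $G$ is the union of two proper induced subgraphs $G_1,G_2$ meeting exactly in $\{u,v\}$, such that $G_1+uv$ and $G_2/uv$ are critical.
\end{lemma}

\begin{lemma}[Kierstead and Rabern \cite{KR}, Main Lemma with $f\equiv k-1$]\label{lem:KR}
If $A$ is an independent set in a critical graph $G$, then $\sum_{v\in A}\deg(v)<2e(G)-(k-2)|G|$.
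\end{lemma}

\section{$k$-Ore graphs}\label{sec:Ore}

If $H$ is an Ore composition of $H_1$ and $H_2$, then
\begin{equation}\label{eq:comp}
|H|-1=(|H_1|-1)+(|H_2|-1)\qquad\text{and}\qquad e(H)=e(H_1)+e(H_2)-1.
\end{equation}

\begin{lemma}\label{lem:OrePot}
If $H$ is an Ore graph built from $\ell$ copies of $K_k$ and $z\in V(H)$, then $T(H-z)\geq\ell+1$ and $p_z(H)\leq-1$.
\end{lemma}
\begin{proof}
For $\ell=1$ we have $T(H-z)=2$. Otherwise, let $H$ be composed from Ore graphs $H_1,H_2$, built from $\ell_1,\ell_2$ copies, using $uv\in E(H_1)$ and $w\in V(H_2)$. If $z\in V(H_1)$, then $H-z$ contains the disjoint graphs $H_1-uv-z$ and $H_2-w$. If not, it contains $H_1-u$ and $H_2-w-z$. In both cases induction gives $T(H-z)\geq(\ell_1+1)+(\ell_2+1)-1=\ell+1$.

By \eqref{eq:comp}, $|H|-1=\ell(k-1)$ and $e(H)=\ell\left(\binom k2-1\right)+1$. As $a(k-1)=\binom k2-1+\eta$, we get $p_z(H)\leq-1$.
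\end{proof}

\begin{defn}
A \emph{link} with \emph{ends} $u,v$ is a graph obtained from an Ore graph $F$ by splitting a vertex $w$ into two vertices $u,v$ of positive degree. Its \emph{interior} is $F-w$. A \emph{frame} of $H$ is a set $K$ of $k$ vertices such that $H$ arises from the complete graph on $K$ by replacing some edges (possibly none) by links with the same ends. The interiors of these links are disjoint from $K$ and from each other.
\end{defn}

\begin{lemma}\label{lem:frame}
Every Ore graph has a frame and is not colorable. The ends of a link have different colors in each of its colorings.
\end{lemma}
\begin{proof}
We use induction, the case of $K_k$ being clear. Any other Ore graph $H$ comes from a smaller Ore graph $H_1$ by replacing an edge by a link. Take a frame $K$ of $H_1$. If the replaced edge has both ends in $K$, then $K$ is a frame of $H$. Otherwise the edge lies in a link. The replacement turns this link into a link of a larger Ore graph, so again $K$ is a frame of $H$.

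A coloring of a link in which the ends agree would color the Ore graph it came from. So, by induction, $K$ would be rainbow in any coloring of $H$, which is impossible.
\end{proof}

By the same argument, the graph remains non-colorable when a link of a frame is replaced by an edge. An \emph{emerald} of $H$ is a copy of $K_{k-1}$ all of whose vertices have degree $k-1$ in $H$.

\begin{lemma}\label{lem:emerald}
Let $H$ be an Ore graph and $z\in V(H)$. Suppose that $H-z$ is colorable and stays so when any one edge is added. Then $z$ lies in every frame of $H$, and $H-z$ contains an emerald of $H$.
\end{lemma}
\begin{proof}
Fix a frame. If $z$ were in the interior of a link with ends $u,v$, then replacing that link by $uv$ would give a non-colorable subgraph of $(H-z)+uv$. So $z$ is in the frame. If there are no links, then $H-z$ is an emerald. Otherwise the interior $F-w$ of a link is a subgraph of $H-z$. By induction it contains an emerald of $F$, which is also an emerald of $H$.
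\end{proof}

\section{Critical Extensions}\label{sec:ext}

From now on, $G$ is a counterexample to Theorem \ref{thm:main} with the fewest vertices. Put $V=V(G)$ and $n=|G|$, so that $n>k$ and $p(G)>-2$. For $R\subseteq V$ we abbreviate $p(G[R])$, $e(G[R])$ and $T(G[R])$ to $p(R)$, $e(R)$ and $T(R)$. By minimality and Lemma \ref{lem:OrePot}, every critical graph $H$ with $|H|<n$ satisfies, for all $z\in V(H)$,
\begin{equation}\label{eq:ind}
p_z(H)\leq-1,\qquad\text{and, if $H$ is not Ore,}\quad p(H)\leq-2\quad\text{and}\quad p_z(H)\leq-2+\eta.
\end{equation}
Also, for every $v\in V$,
\begin{equation}\label{eq:n-1}
p(V-v)\geq p(G)-a+(k-1)>h-1.
\end{equation}

\begin{lemma}\label{lem:2cut}
$G$ has no cutset of size two.
\end{lemma}
\begin{proof}
Suppose $\{u,v\}$ is one, and take $G_1,G_2$ from Lemma \ref{lem:Dirac}. Both $u$ and $v$ have neighbors in $G_2$, since critical graphs are $2$-connected. They have no common neighbor $c$ there, since otherwise $(G_2-uc)/uv=G_2/uv$ and $G-uc$ would not be colorable. So $G$ is an Ore composition of the smaller critical graphs $H_1=G_1+uv$ and $H_2=G_2/uv$, and these are not both Ore. Let $w$ be the identified vertex of $H_2$. As $G$ contains $H_1-u$ and $H_2-w$ disjointly, \eqref{eq:comp} and \eqref{eq:ind} give $p(G)\leq p_u(H_1)+p_w(H_2)+1-\eta\leq-2$, a contradiction.
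\end{proof}

Call $R\subseteq V$ \emph{admissible} if $k\leq|R|<n$. Given such a set and a coloring of $G[R]$, replace each of the $k-1$ color classes by a single vertex adjacent to the neighbors of that class outside $R$, and make these $k-1$ vertices a clique. The resulting graph has fewer than $n$ vertices. It is not colorable, because a coloring would lift to $G$. Choose a critical subgraph $W$ of it, and let $X$ be the set of class vertices in $W$. Since $G-R$ is colorable, $X\neq\emptyset$.

\begin{defn}
The set $R':=R\cup V(W-X)$ is the \emph{critical extension} of $R$, and $X$ is its \emph{core}. For each edge of $W$ not inside $X$, choose one edge of $G$ that gives rise to it. The edges of $G[R']$ that are neither chosen nor inside $R$ are \emph{unused}. The \emph{incompleteness} $i$ is the number of unused edges plus the number of pairs in $X$ that are nonadjacent in $W$.
\end{defn}

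\begin{lemma}\label{lem:ext}
If $x\in X$ and $s=|X|$, then
\[p(R')\leq p(R)+p_x(W)-\eta-i-c(s),\]
where $c(1)=0$, $c(2)=c(k-1)=h$, and $c(s)=2h$ for $3\leq s\leq k-2$.
\end{lemma}
\begin{proof}
We have $|R'|=|R|+|W|-s$ and $e(R')=e(R)+e(W)-\binom s2+i$. Moreover
\[T(R')\geq T(R)+T(W-X)\geq T(R)+T(W-x)-(s-1).\]
This gives the inequality with $(s-1)(a-\eta-s/2)$ in place of $c(s)$. That quantity is $0$ for $s=1$. For $2\leq s\leq k-1$, by \eqref{eq:a}, it is at least $\frac12(s-1)(k-s)-1\geq c(s)$.
\end{proof}

By \eqref{eq:ind}, we always have $p(R')\leq p(R)-1-\eta$. Hence an admissible set of least potential has $R'=V$, and so
\begin{equation}\label{eq:first}
p(R)>-1+\eta\qquad\text{for every admissible }R.
\end{equation}

\section{Edge-Additions}\label{sec:add}

The aim of this section is Lemma \ref{lem:gap}, which raises the bound in \eqref{eq:first} to $h$ when $|R|\leq n-2$.

\begin{defn}
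An \emph{$r$-edge-addition} is a non-colorable graph $H$ with $V(H)\subsetneq V$ that has at most $r$ edges outside $E(G)$. These are its \emph{new} edges. It is a \emph{star addition} if the new edges have a common end.
\end{defn}

Every edge-addition has a new edge, and contains a critical edge-addition. The next observation is immediate from the definitions and \eqref{eq:ind}.

\begin{observation}\label{obs}
Let $H$ be a critical $r$-edge-addition and $R=V(H)$. Then $p(R)\leq p(H)+r+r\eta$. If all new edges meet $z$, then $p(R)\leq p_z(H)+r\leq r-1$. These bounds drop by $1$ if $G[R]\not\subseteq H$.
\end{observation}

\begin{lemma}\label{lem:low}
Let $x$ be a low vertex with nonadjacent neighbors $b$ and $w$. Then joining $w$ to all of $N(b)-N[x]$ turns $G-x$ into a star addition. Consequently:
\begin{enumerate}
\item[(a)] If there is no $1$-edge-addition, then for each copy $Q$ of $K_{k-1}$ in $G$, some vertex outside $Q$ is adjacent to all low vertices of $Q$.
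\item[(b)] If there is no star $2$-edge-addition, then $G$ has no clique of $k-2$ low vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
In a coloring of the new graph, $N(x)$ is rainbow, so no neighbor of $b$ has the color of $w$. Recoloring $b$ with that color gives a coloring of $G-x$ in which $N(x)$ is not rainbow, a contradiction.

For (a), we may assume that $Q$ has a low vertex $x$. Let $w$ be its neighbor outside $Q$. Every other low vertex $b$ of $Q$ has $|N(b)-N[x]|\leq1$, and so is adjacent to $w$.

For (b), let $x$ lie in such a clique, and let $w,w'$ be its neighbors outside the clique. Every other vertex $b$ of the clique has $|N(b)-N[x]|\leq2$, and so is adjacent to both $w$ and $w'$. Then the complete graph on $N[x]$ is a $1$-edge-addition, a contradiction.
\end{proof}

\begin{defn}
A set $R$ is \emph{light} if $k\leq|R|\leq n-2$ and $p(R)\leq h$. It is \emph{tight} if, in addition, $p(U)>p(R)-1$ for all admissible $U$. The edges between $R$ and $V-R$ are the \emph{cut edges} of $R$, and their ends in $R$ are its \emph{boundary vertices}.
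\end{defn}

\begin{lemma}\label{lem:tight}
Let $R$ be tight, and form a critical extension from any coloring of $G[R]$. Then $R'=V$, $|X|=1$ and $i<p(R)+1-\eta$. If $W$ is not Ore, then $i<p(R)$. The color class represented by $X$, which we call the \emph{main class}, meets at least $k-1$ cut edges, misses at most $i$ cut edges, and contains at least two boundary vertices.
\end{lemma}
\begin{proof}
Since $p(R')<p(R)-1$, tightness gives $R'=V$. By Lemma \ref{lem:ext},
\begin{equation}\label{eq:tight}
i+c(s)<p(R)+p_x(W)+2-\eta.
\end{equation}
The bounds on $i$ now follow from \eqref{eq:ind}.

Suppose $s\geq2$. Then $c(s)\geq h\geq p(R)$, so \eqref{eq:tight} forces that $W$ is Ore, $i=0$, $s\in\{2,k-1\}$ and $p(R)>h-1$. By tightness, every admissible set has potential greater than $h-2\geq1$. So there is no star $2$-edge-addition, by Observation \ref{obs}. As $i=0$, the core $X$ is a clique of $W$, and each vertex of $W-X$ has the same degree in $G$ as in $W$. We find a clique of $k-2$ low vertices in $W-X$, contrary to Lemma \ref{lem:low}(b).

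If $W=K_k$, then $k-s=n-|R|\geq2$, so $s=2$ and $W-X$ is such a clique. Otherwise $W$ comes from an Ore graph $W_1$ by replacing an edge $uv$ by a link, with interior $W_2-w$. If $X$ avoids this interior, then $W_2-w\subseteq W-X$. If not, then $X$ lies in the link and misses one of its ends, say $v$, so $W_1-u\subseteq W-X$. Since $W-X\subseteq G$, Lemma \ref{lem:emerald} gives an emerald of $W_2$ or of $W_1$ inside $W-X$. All its vertices, except possibly $v$, have degree $k-1$ in $W$, as required.

Hence $X=\{x\}$. The main class meets at least $\deg_W(x)\geq k-1$ cut edges, and all cut edges that it misses are unused. If it had only one boundary vertex, then $W$ would be isomorphic to a proper subgraph of $G$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:no1}
There is no $1$-edge-addition.
\end{lemma}
\begin{proof}
Otherwise choose one, $H$, with the fewest vertices. We may take $H$ critical. Let $f$ be its new edge and $R=V(H)$. Comparing Observation \ref{obs} with \eqref{eq:first}, we see that $p(R)\leq0$, that $H$ is Ore, and that $G[R]=H-f$. By \eqref{eq:n-1} and \eqref{eq:first}, $R$ is tight. Lemma \ref{lem:tight} gives $i=0$, so every coloring of $G[R]$ is constant on the boundary vertices. If $H=K_k$, then only the ends of $f$ can be boundary vertices, contrary to Lemma \ref{lem:2cut}.

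So a frame of $H$ has a link $J$, with ends $u,v$. We have $f\notin E(J)$, since otherwise replacing $J$ by $uv$ gives a smaller $1$-edge-addition. As $\{u,v\}$ is not a cutset of $G$, there are boundary vertices $y$ in the interior of $J$ and $t$ outside $J$. Take a coloring $\phi$ of $G[R]$. Since $\phi(u)\neq\phi(v)$, we may assume $\phi(t)\neq\phi(v)$. By the choice of $H$, the graph $J+uy$ has a coloring $\psi$. Permute its colors so that it agrees with $\phi$ on $u$ and $v$. Either $\psi(y)=\phi(v)$, or $y$ has one of the $k-3$ colors that we are still free to permute. Thus we can arrange that $\psi(y)\neq\phi(t)$. Using $\psi$ on $J$ and $\phi$ elsewhere, we color $G[R]$ so that $y$ and $t$ differ, a contradiction.
\end{proof}

So Lemma \ref{lem:emerald} applies whenever $H$ is Ore, $|H|<n$ and $H-z\subseteq G$.

\begin{lemma}\label{lem:gap}
If $k\leq|R|\leq n-2$, then $p(R)>h$.
\end{lemma}
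\begin{proof}
Suppose that light sets exist, and let $j$ be the least value of $\lceil p(R)\rceil$ over them. Then $j\leq h+\frac12=\frac{k-3}2$, and
\begin{equation}\label{eq:j}
p(U)>j-1\qquad\text{whenever }k\leq|U|\leq n-2.
\end{equation}
Let $\mathcal R$ be the family of light sets with potential at most $j$. Its members are tight, by \eqref{eq:n-1} and \eqref{eq:j}.

\medskip\noindent\emph{Claim 1. Every copy $Q$ of $K_{k-1}$ in $G$ has at least $j+1$ high vertices.}

If $Q$ has $r$ high vertices, then Lemma \ref{lem:low}(a) extends $Q$ to a $K_k$ that is a star $r$-edge-addition. By Observation \ref{obs} and \eqref{eq:j}, $r-1>j-1$.

\medskip\noindent\emph{Claim 2. For $R\in\mathcal R$ and any coloring of $G[R]$, the main class misses at most $j-1$ cut edges.}

By Lemma \ref{lem:tight}, $i\leq j$, and $i\leq j-1$ unless $W$ is Ore. If $W$ is Ore, then $W-X$ contains an emerald of $W$. Each of its vertices that is high in $G$ meets an unused edge leaving the emerald. So $i\geq j+1$ by Claim 1, a contradiction. This proves Claim 2, and shows that $j\geq1$.

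\medskip\noindent\emph{Claim 3. There is a $j$-edge-addition with at most $n-2$ vertices.}

Take $R\in\mathcal R$. It has $m\geq k-1>2j$ cut edges. List them so that edges with the same end in $R$ are consecutive, and let $u_1,\dots,u_m$ be these ends. If $u_t\neq u_{m-j+t}$ for all $t\leq j$, add the $j$ edges $u_tu_{m-j+t}$ to $G[R]$. In a coloring of the result, every class misses at least $j$ cut edges. Otherwise some vertex $u$ meets at least $m-j+1$ cut edges, and we join $u$ to the other boundary vertices, of which there are fewer than $j$. In a coloring of the result, a class with two boundary vertices avoids $u$, and so misses more than $j$ cut edges. In both cases, Lemma \ref{lem:tight} and Claim 2 show that no coloring exists. This proves Claim 3.

\medskip
Now choose a $j$-edge-addition $H$ with the fewest vertices. Take it critical, and let $R=V(H)$. Then $|R|\leq n-2$. As $j\eta\leq\frac12$, Observation \ref{obs} and \eqref{eq:j} show that $H$ is Ore, that $G[R]\subseteq H$, and that $H$ is not a star addition. They also give $p(R)\leq j-\frac12\leq h$, so $R\in\mathcal R$.

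Suppose that a frame of $H$ has a link. The link contains no new edge, since otherwise replacing it by an edge gives a smaller $j$-edge-addition. By Lemma \ref{lem:emerald}, its interior contains an emerald $Q$ of $H$. The vertices of $Q$ have degree $k-1$ in $G[R]$, so by Claim 1 at least $j+1$ of them are boundary vertices. A color class contains at most one of these, contrary to Claim 2.

Hence $H=K_k$. For any new edge, color $G[R]$ so that its ends agree and all other classes are singletons. The main class then consists of these two ends. So the ends of each new edge together meet at least $k-1$ cut edges and miss at most $j-1$. In particular, some vertex meets at least $\frac{k-1}2>j$ cut edges, and this vertex must be an end of every new edge. Thus $H$ is a star addition, a contradiction.
\end{proof}

\begin{coro}\label{cor:star}
Every star addition has at least $\frac{k-3}2$ new edges, and $G$ has no clique of $k-2$ low vertices.
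\end{coro}
\begin{proof}
By Lemma \ref{lem:gap} and \eqref{eq:n-1}, all admissible sets have potential greater than $h-1$. So a star $r$-edge-addition has $r>h$, by Observation \ref{obs}. The second assertion follows from Lemma \ref{lem:low}(b).
\end{proof}

\section{Identification}\label{sec:id}

\begin{defn}
A low vertex of $G$ is a \emph{structure-vertex} if it lies in a subgraph of $G$ of the form $H-z$, where $H$ is an Ore graph with $|H|<n$. All other low vertices are \emph{free}.
\end{defn}

\begin{lemma}\label{lem:structure}
Every structure-vertex $x$ has at least $\frac{k-3}2$ neighbors of degree at least $\frac{3(k-3)}2$.
\end{lemma}
\begin{proof}
Choose $H$ and $z$ for $x$ with $|H|$ least, and let $K$ be a frame of $H$. Then $z\in K$ by Lemma \ref{lem:emerald}. Also $x\in K$, since the interior of a link containing $x$ would be a smaller choice. Put $Q=K-z$. Any two vertices of $Q$ are joined in $H-z$ by an edge or a link, so $Q$ is rainbow in every coloring of $H-z$.

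Let $J$ be one of these links, with ends $u,v\in Q$. Deleting $u$ from $J$ and joining $v$ to $N_J(u)$ restores an Ore graph, which is a star addition. So $\deg_J(u)\geq\frac{k-3}2$ by Corollary \ref{cor:star}. Counting one more edge at $u$ for each of the other $k-3$ vertices of $Q$, we get $\deg_G(u)\geq\frac{3(k-3)}2$.

In particular, $x$ is not an end of such a link. So $x$ is adjacent to all of $Q-x$ and to exactly one other vertex $w$. Let $B=Q-N(w)$. Joining $w$ to $B$ in $G[V(H-z)\cup\{w\}]$ gives a non-colorable graph on at most $|H|<n$ vertices. Hence $|B|\geq\frac{k-3}2$ by Corollary \ref{cor:star}.

Every $b\in B$ is a neighbor of $x$. If $b$ is an end of one of the links above, then it has the required degree. Otherwise $b$ has $k-2$ neighbors in $Q\subseteq N[x]$. By Lemma \ref{lem:low} and Corollary \ref{cor:star}, it also has at least $\frac{k-3}2$ neighbors outside $N[x]$.
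\end{proof}

\begin{lemma}\label{lem:identify}
The free vertices form an independent set or a clique.
\end{lemma}
\begin{proof}
Otherwise there are distinct free vertices $x,y,t$ with $xy\in E(G)$ and $xt\notin E(G)$. Let $S=N(x)-y$, a set of $k-2$ vertices. Every coloring of $G-\{x,y\}$ extends to the low vertex $y$, and so makes $S$ rainbow. We claim that $S$ is rainbow even in every coloring of $G-\{x,y,t\}$.

Let $u,v\in S$ be nonadjacent. The graph $(G-\{x,y\})/uv$ is not colorable, so it has a critical subgraph $H$, which must contain the identified vertex $z$. The set $R=V(H-z)\cup\{u,v\}$ has $|H|+1\leq n-2$ vertices and spans at least $e(H)$ edges. So $p(R)\leq p_z(H)+a$. If $H$ were not Ore, then \eqref{eq:ind} and \eqref{eq:a} would give $p(R)\leq-2+\eta+a\leq h$, contrary to Lemma \ref{lem:gap}. So $H$ is Ore. Since $H-z\subseteq G$ and $t$ is free, $t\notin V(H)$. Hence no coloring of $G-\{x,y,t\}$ gives $u$ and $v$ the same color, and the claim follows.

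Now add to $G-\{y,t\}$ a new vertex $z'$ adjacent to $x$ and to all of $S$. In a coloring of this graph the $k$ vertices of $S\cup\{x,z'\}$ would be rainbow, by the claim. So the graph has a critical subgraph $H'$, with $|H'|\leq n-1$. This subgraph contains $z'$, and therefore all $k-1$ edges at $z'$. In particular it contains $x$. Since $x$ is free, $H'$ is not Ore. Thus $U=V(H'-z')$ has $k\leq|U|\leq n-2$, and by \eqref{eq:ind} and \eqref{eq:a},
\[p(U)\leq p_{z'}(H')-a+(k-1)\leq k-3-(a-\eta)\leq h.\]
This contradicts Lemma \ref{lem:gap}.
\end{proof}

\section{Discharging}\label{sec:dis}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Give each vertex $v$ the charge $k-\deg(v)$. The total charge is $D:=kn-2e(G)$. From $p(G)>-2$ we get $e(G)<a(n-1)+2+\eta$, and so, by \eqref{eq:a},
\begin{equation}\label{eq:D}
D>k-4-2\eta+\frac{2(n-1)}k>\frac{2n}k+k-5.
\end{equation}

Let every high vertex divide its charge, which is at most $0$, equally among its neighbors. Afterwards high vertices have charge at most $0$, and free vertices have charge at most $1$. By Lemma \ref{lem:structure}, a structure-vertex has charge at most
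\[1+\frac{k-3}2\left(\frac{2k}{3(k-3)}-1\right)=\frac{15-k}6\leq0.\]
Hence $D\leq|A|$, where $A$ is the set of free vertices.

As $n>k$, \eqref{eq:D} gives $|A|\geq k-2$. So $A$ is not a clique by Corollary \ref{cor:star}, and it is independent by Lemma \ref{lem:identify}. Now Lemma \ref{lem:KR} yields
\[(k-1)D\leq(k-1)|A|<2e(G)-(k-2)n=2n-D.\]
Thus $D<2n/k$, which contradicts \eqref{eq:D}.
\end{proof}

\end{document}
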